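\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Negative association for reaction-diffusion processes]
{Negative association beyond stability:\\ nonlinear reaction-diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liggett and Vandenberg-Rodes used stable generating functions to prove negative
association for reaction-diffusion processes with constant birth rates and linear
death rates. Nonlinear reactions destroy stability. We show that negative association
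nevertheless holds for all nonincreasing birth rates and all convex death rates, whatever
the motion of the particles. This determines which polynomial models are negatively
associated. As an application we find the exact asymptotic density for the reaction
$mA\to(m-1)A$ on $\Z^D$ at and above the critical dimension, including the predicted
logarithmic correction for three-particle reactions on $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

For positive correlations in particle systems there is a general tool, the theorem of
Harris \cite{harris}, whose hypotheses can be read off from the transition rates.
Negative correlations are harder to establish. The most successful method, due to Borcea,
Br\"and\'en and Liggett \cite{BBL}, is to prove that the generating function stays
\emph{stable} as the system evolves. Stability then implies negative association.

Liggett and Vandenberg-Rodes \cite{LV} carried this method to $\N^S$, where
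$\N=\{0,1,2,\dotsc\}$, in order to treat reaction-diffusion processes. In such a process
each particle jumps from $i$ to $j$ at rate $q(i,j)$, and a site $i$ holding $k$ particles
gains one at rate $\beta_i(k)$ and loses one at rate $\delta_i(k)$. They obtained negative
association when $\beta_i$ is constant and $\delta_i$ is linear, which is the case where
the particles do not interact. They also found that the method stops there. Cubic death
rates destroy stability on one site, and they report that quadratic rates do so on several
sites. The generators that preserve stability have recently been classified by Wei
\cite{wei}.

A different method applies to pairwise coalescence. Negative correlation inequalities for
coalescing random walks appear in Arratia \cite{arratia}, and van den Berg and Kesten
\cite{BK00,BK02} obtained further ones from the inequality of \cite{BK85,reimer}. This
approach relies on particles at different sites having disjoint ancestral paths in a
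graphical representation. We know of no suitable representation when three or more
particles must meet in order to react.

Here we replace stability by a property that survives interaction. Its main consequence
is the following.

\begin{thm}\label{main}
Suppose that, for every site $i$, the birth rate $\beta_i$ is nonincreasing and the death
rate $\delta_i$ is convex. Let the initial configuration consist of independently placed
particles; for instance, it may be deterministic, or have independent Bernoulli or Poisson
coordinates. Then the reaction-diffusion process is negatively associated at every time,
for any jump rates $q$.
\end{thm}

The best known reaction-diffusion process is the \emph{polynomial model}. It has the same
rates
\begin{equation}\label{poly}
\beta(k)=\sum_{j=0}^{K-1}b_j(k)_j,\qquad \delta(k)=\sum_{j=1}^{K}d_j(k)_j
\end{equation}
at all sites, where $(k)_j=k(k-1)\cdots(k-j+1)$, the coefficients are nonnegative, and
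$d_K>0$. The result of \cite{LV} is the case $K=1$. For general $K$ we have a complete
answer.

\begin{thm}\label{iff}
The polynomial model is negatively associated at all times, for all finite $S$, all jump
rates and all initial configurations of independently placed particles, if and only if
$b_j=0$ for every $j\geq1$.
\end{thm}

In the last section we use the underlying inequalities to study the decay of the density.
Let $p_u(x,y)$ be the transition function of the simple random walk on $\Z^D$ with total
jump rate one.

\begin{thm}\label{decay}
Consider the polynomial model on $\Z^D$ with this motion and without births. Start it from
a translation invariant configuration of independently placed particles, with positive
finite density. Let $m$ be the least index with $d_m>0$, and suppose that $(m-1)D\geq2$.
Then $\rho(t)=\E\eta_t(0)$ satisfies
\[
\rho(t)\sim\left(\frac{1+m!\,d_m\,G(t)}{(m-1)\,d_m\,t}\right)^{1/(m-1)}
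\quad\text{as }t\to\infty,\qquad
G(t)=\int_0^t\sum_x p_u(0,x)^m\,du .
\]
\end{thm}

For $m=2$, results of this form are known for closely related models
\cite{BG,BK00,BK02,LTZ}. For $m\geq3$ the behavior was predicted in the physics literature
\cite{krapivsky,lee}, and to our knowledge it has not been proved before. The most delicate
case is the reaction $3A\to2A$ on $\Z$. There $G(t)\sim(\log t)/(2\pi\sqrt3)$, so that
\[
\rho(t)\sim\left(\frac{\sqrt3\,\log t}{2\pi t}\right)^{1/2},
\]
whatever the reaction rate.

\section{Negative Association and Stability}

We begin with definitions, and with the results to which ours should be compared.
Throughout, $S$ is countable, $e_i$ is the configuration with a single particle at $i$, and
\emph{increasing} means nondecreasing in each coordinate.

\begin{defn}[\cite{JP}]
A random element $\eta$ of $\N^S$ is \emph{negatively associated} (NA) if
\[
\E[F(\eta)G(\eta)]\leq \E F(\eta)\,\E G(\eta)
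\]
whenever $F$ and $G$ are bounded, increasing, and depend on disjoint finite sets of
coordinates.
\end{defn}

We say that $\eta$ \emph{consists of independently placed particles} if it is the sum of
$\sum_r e_{Y_r}$ and a configuration with independent Poisson coordinates. Here the $Y_r$
take values in $S\cup\{\infty\}$, we put $e_\infty=0$, and all the ingredients are
independent. The sum may be infinite, but each $\eta(i)$ must be finite. Without the
Poisson part this is the class studied by Liggett \cite{liggettNA}; see also \cite{DR}.

A polynomial is \emph{stable} if it does not vanish when all its variables have positive
imaginary part. A measure on $\N^S$ is \emph{t-stable} if the generating function of each
finite projection is a locally uniform limit of stable polynomials. The following facts
from \cite{LV} are not used in our proofs.

\begin{thm}[\cite{LV}]
\begin{enumerate}
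\item Every t-stable measure is NA.
\item A law on $\N$ is t-stable exactly when it is the law of a sum of independent
Bernoulli variables and a Poisson variable.
\item Reaction-diffusion processes with constant birth rates and linear death rates
preserve t-stability.
\item A birth-death chain with infinitely many nonzero rates preserves t-stability exactly
when its birth rate is constant and its death rate is a polynomial of degree at most two.
\end{enumerate}
\end{thm}

By (2), Theorem \ref{main} applies to every t-stable product initial distribution. By (4),
its conclusion cannot be reached by showing that t-stability is preserved.

\section{Repulsive measures on $\N^S$}

Negative association compares one copy of a system with two independent copies. We
interpolate between the two by letting the copies share some of their particles. The idea
of duplicating one ingredient at a time comes from van den Berg and Kesten \cite{BK85}.

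Suppose first that $S$ is finite. A triple $z=(\zeta,\xi,\xi')\in(\N^S)^3$ describes the
two configurations $\zeta+\xi$ and $\zeta+\xi'$. The particles of $\zeta$ are
\emph{shared}, and the others are \emph{private}. For a function $U$ of $z$, put
\begin{align*}
\Psi_{ij}U(z)&=U(\zeta,\xi+e_i,\xi'+e_j)-U(\zeta,\xi+e_i,\xi')-U(\zeta,\xi,\xi'+e_j)+U(z),\\
\Phi_iU(z)&=U(\zeta+e_i,\xi,\xi')-U(\zeta,\xi+e_i,\xi')-U(\zeta,\xi,\xi'+e_i)+U(z).
\end{align*}
Let $\cU$ be the set of bounded functions $U$ such that
\begin{equation}\label{cone}
\Psi_{ij}U\geq0\quad\text{and}\quad\Phi_iU\leq0\qquad\text{for all }i,j\in S .
\end{equation}

\begin{defn}
A random element $\eta$ of $\N^S$, or its law, is \emph{repulsive} if
\begin{equation}\label{rep}
\E\,U(\eta,0,0)\leq\E\,U(0,\eta,\eta')\qquad\text{for all }U\in\cU,
\end{equation}
where $\eta'$ is an independent copy of $\eta$. For infinite $S$, we require this of every
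projection onto finitely many coordinates.
\end{defn}

\begin{prop}\label{closure}
Projections, weak limits and independent sums of repulsive configurations are repulsive.
\end{prop}

\begin{proof}
We may take $S$ finite. A function that depends only on the sites in $S'\subset S$, and
satisfies \eqref{cone} there, belongs to $\cU$. This handles projections. Weak limits
preserve \eqref{rep} because $U$ is bounded and the space is discrete. Finally, $\cU$ is
invariant under the shifts $U\mapsto U(\,\cdot+z)$. So if $\eta$ and $\chi$ are independent
and repulsive, conditioning gives
\[
\E\,U(\eta+\chi,0,0)\leq\E\,U(\chi,\eta,\eta')\leq\E\,U(0,\eta+\chi,\eta'+\chi').\qedhere
\]
\end{proof}

\begin{thm}\label{NA}
Every repulsive measure is NA.
\end{thm}

\begin{proof}
Given $F$ and $G$, take $U(z)=F(\zeta+\xi)G(\zeta+\xi')$. Writing
$\nabla_iF(\eta)=F(\eta+e_i)-F(\eta)$, we have
\[
\Psi_{ij}U(z)=\nabla_iF(\zeta+\xi)\,\nabla_jG(\zeta+\xi')\geq0,\qquad
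\Phi_iU=\Psi_{ii}U=0 ,
\]
since no coordinate affects both $F$ and $G$. For this $U$, \eqref{rep} is the required
inequality.
\end{proof}

Repulsion also controls several particles at the same site. For
$\mathbf x=(x_1,\dotsc,x_k)\in S^k$, let $(\eta)_{\mathbf x}$ be the number of ordered
$k$-tuples of distinct particles located at $x_1,\dotsc,x_k$. The \emph{factorial moments}
are $\rho_k(\mathbf x)=\E(\eta)_{\mathbf x}$.

\begin{prop}\label{moments}
If $\eta$ is repulsive and has finite means, then for all $\mathbf x\in S^k$ and
$\mathbf y\in S^l$,
\begin{equation}\label{submult}
\rho_{k+l}(\mathbf x,\mathbf y)\leq\rho_k(\mathbf x)\,\rho_l(\mathbf y).
\end{equation}
\end{prop}

\begin{proof}
Assume $S$ finite. Independently, give each particle of $\zeta,\xi,\xi'$ at most one label
from $\{1,\dotsc,k+l\}$, each label having probability $\varepsilon$. Let $F$ be the
indicator that $\zeta+\xi$ has a particle with label $r$ at $x_r$ for every $r\leq k$. Let
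$G$ be the indicator that $\zeta+\xi'$ has a particle with label $k+r$ at $y_r$ for every
$r\leq l$. Put $U(z)=\E[FG]$.

Adding a particle can only increase $F$ or $G$, so $\Psi_{ij}U\geq0$. An added shared
particle has at most one label, so it cannot increase both, and $\Phi_iU=0$. Thus
$U\in\cU$. Now
\[
\lim_{\varepsilon\to0}\varepsilon^{-k-l}U(\eta,0,0)=(\eta)_{(\mathbf x,\mathbf y)},\qquad
\varepsilon^{-k-l}U(0,\eta,\eta')\leq(\eta)_{\mathbf x}(\eta')_{\mathbf y},
\]
and \eqref{submult} follows from \eqref{rep} and Fatou's lemma.
\end{proof}

\subsection{Independent particles}

\begin{prop}\label{indep}
A configuration of independently placed particles is repulsive.
\end{prop}

\begin{proof}
Poisson variables are limits of sums of independent Bernoulli variables. By Proposition
\ref{closure}, it is therefore enough to treat $\eta=e_Y$ with $S$ finite. Let
$\pi_i=P(Y=i)$. Expanding both sides of \eqref{rep} gives
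\[
\E\,U(\eta,0,0)-\E\,U(0,\eta,\eta')
=\sum_i\pi_i\Phi_iU(0,0,0)-\sum_{i,j}\pi_i\pi_j\Psi_{ij}U(0,0,0)\leq0 .\qedhere
\]
\end{proof}

\subsection{Reaction-diffusion processes}\label{RD}

We assume that $q(i,i)=0$, $\sum_jq(i,j)<\infty$ and $\delta_i(0)=0$. Set
\[
\sigma_i(k)=\delta_i(k+1)-\delta_i(k),\qquad \tau_i(k)=\beta_i(k)-\beta_i(k+1).
\]
The hypotheses of Theorem \ref{main} say that
\begin{equation}\label{hyp}
\tau_i(k)\geq0,\qquad 0\leq\sigma_i(0)\leq\sigma_i(1)\leq\cdots .
\end{equation}

For finite $S$ the process is a Markov chain, whose generator we call $L$. For infinite $S$
we pass to the limit from finite systems, as is usual \cite{chen,LV}. Given a finite
$\Lambda\subset S$, let $\eta^\Lambda_t$ be the process on $\Lambda$ that starts from
$\eta_0|_\Lambda$ and loses any particle that jumps out of $\Lambda$. This loss adds a
linear term to $\delta_i$, so \eqref{hyp} still holds.

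The processes $\eta^\Lambda_t$ increase with $\Lambda$ under the basic coupling. In that
coupling, matched particles jump together, and the births and deaths at a site are
simultaneous when the two occupation numbers agree and independent otherwise. We take
$\eta_t$ to be the increasing limit, and assume that its coordinates are finite. By
comparison, this is so whenever the linear system with rates $\beta_i\equiv\beta_i(0)$ and
$\delta_i\equiv0$ has finite means.

\begin{thm}\label{preserve}
Assume \eqref{hyp}. If $\eta_0$ is repulsive, then so is $\eta_t$ for every $t\geq0$.
\end{thm}

Together with Proposition \ref{indep} and Theorem \ref{NA}, this proves Theorem \ref{main}.
By Proposition \ref{closure}, any distributional limit of $\eta_t$ as $t\to\infty$ is also
repulsive, and hence NA.

The proof uses a standard maximum principle.

\begin{lem}\label{max}
Let $Q$ be the generator of a nonexplosive chain on a countable set, with finitely many
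transitions out of each state, and let $\kappa\geq0$ be a function on that set. Suppose
that $h_t(w)$ is bounded, is continuously differentiable in $t$, and satisfies
\[
\partial_th_t\geq Qh_t-\kappa h_t,\qquad h_0\geq0 .
\]
Then $h_t\geq0$ for all $t$.
\end{lem}

\begin{proof}
Let $c(w)$ be the total rate out of $w$, and let $g_t=\max(-h_t,0)$. Integrating the
differential inequality gives
\[
g_t(w)\leq\int_0^te^{-c(w)s}\sum_{w'\neq w}Q(w,w')g_{t-s}(w')\,ds .
\]
After $n$ iterations, $g_t(w)$ is bounded by $\sup|h|$ times the probability that the chain
makes at least $n$ jumps by time $t$. This probability tends to zero.
\end{proof}

All the chains to which we apply the lemma live on finitely many sites and create particles
at a bounded total rate, so none of them explodes.

\begin{proof}[Proof of Theorem \ref{preserve}]
By Proposition \ref{closure} we may assume that $S$ is finite. We define a chain $Z_t$ on
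triples $(\zeta,\xi,\xi')$, with generator $\cL$. Every particle of each of the three kinds
jumps from $i$ to $j$ at rate $q(i,j)$. At a site $i$ where
$(\zeta(i),\xi(i),\xi'(i))=(n,a,b)$, the reactions are
\[
\begin{array}{lll}
n\to n-1&\text{at rate}&\delta_i(n),\\
a\to a-1&\text{at rate}&\delta_i(n+a)-\delta_i(n),\\
b\to b-1&\text{at rate}&\delta_i(n+b)-\delta_i(n),\\
a\to a+1&\text{at rate}&\beta_i(n+a),\\
b\to b+1&\text{at rate}&\beta_i(n+b).
\end{array}
\]
Thus the shared particles behave as first class particles, and every newborn particle is
private. If $\zeta_0=0$, then $\zeta_t=0$ for all $t$, and $\xi_t,\xi'_t$ are independent
reaction-diffusion processes.

Fix $U\in\cU$ and let $u_t(z)=\E^zU(Z_t)$. This function is bounded and satisfies the
backward equation $\partial_tu_t=\cL u_t$. We first show that $u_t\in\cU$.

\medskip\noindent\emph{Step 1: $\Psi_{ij}u_t\geq0$.}
Let $A_iu(z)=u(\zeta,\xi+e_i,\xi')-u(z)$. Adding a particle to $\xi$ at $i$ has three
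effects on the rates. The new particle can jump, the rate of $a\to a-1$ at $i$ goes up by
$\sigma_i(n+a)$, and the rate of $a\to a+1$ at $i$ goes down by $\tau_i(n+a)$. Therefore
\[
A_i\cL u=\cL^{i}A_iu+\sum_kq(i,k)[A_ku-A_iu]-[\sigma_i(n+a)+\tau_i(n+a)]A_iu ,
\]
where $\cL^i$ is $\cL$ with the rate of $a\to a+1$ at $i$ replaced by $\beta_i(n+a+1)$.

Apart from the rates at which $\xi'$ itself changes, no coefficient in this identity
depends on $\xi'$. So we can repeat the computation for a particle added to $\xi'$ at $j$.
For $h_t(z,i,j)=\Psi_{ij}u_t(z)$ we obtain
\[
\partial_th_t=Qh_t-\kappa h_t .
\]
Here $Q$ moves $z$ according to $\cL$ with the two modified birth rates, and moves the marks
$i$ and $j$ according to $q$. The function $\kappa$ is the sum of $\sigma_i+\tau_i$,
evaluated at $\zeta(i)+\xi(i)$, and $\sigma_j+\tau_j$, evaluated at $\zeta(j)+\xi'(j)$. It
is nonnegative, so Lemma \ref{max} gives $h_t\geq0$.

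\medskip\noindent\emph{Step 2: $\Phi_iu_t\leq0$.}
Reactions at sites other than $i$ commute with $\Phi_i$. Since all three kinds of particle
move at the same rates, the jump part $\mathcal J$ of $\cL$ satisfies
\begin{equation}\label{jump}
\Phi_i\mathcal Ju=\mathcal J\Phi_iu+\sum_kq(i,k)[\Phi_ku-\Phi_iu].
\end{equation}
It remains to consider the death part $\mathcal D$ and the birth part $\mathcal B$ of $\cL$
at the site $i$. We drop the index $i$, display only the coordinates $(n,a,b)$, and write
$\Phi=\Phi_iu$ and $\Psi=\Psi_{ii}u$. Put
\[
v_0=u(n,a,b),\quad v_1=u(n,a+1,b),\quad v_2=u(n,a,b+1),\quad v_3=u(n+1,a,b),
\]
so that $\Phi(n,a,b)=v_3-v_1-v_2+v_0$. Also put
\[
s_a=\sigma(n+a)-\sigma(n),\qquad s_b=\sigma(n+b)-\sigma(n).
\]
By convexity, $s_a$ and $s_b$ are nonnegative. They vanish when $a=0$ and $b=0$
respectively, so the terms below with a negative argument do not occur.

Compare the three death rates with their values at $(n,a,b)$. At $(n,a+1,b)$ the second is
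larger by $\sigma(n)+s_a$. At $(n,a,b+1)$ the third is larger by $\sigma(n)+s_b$. At
$(n+1,a,b)$ the three are larger by $\sigma(n)$, $s_a$ and $s_b$. Hence
\begin{align*}
\Phi_i\mathcal Du-\mathcal D\Phi
={}&\sigma(n)(v_0-v_3)+s_a[u(n+1,a-1,b)-v_3]+s_b[u(n+1,a,b-1)-v_3]\\
&-(\sigma(n)+s_a)(v_0-v_1)-(\sigma(n)+s_b)(v_0-v_2).
\end{align*}
The coefficient of $\sigma(n)$ on the right is $-\Phi(n,a,b)$. The coefficient of $s_a$ is
\[
u(n+1,a-1,b)-v_2-\Phi(n,a,b),
\]
and the definitions of $\Phi$ and $\Psi$ give
\[
u(n+1,a-1,b)-v_2=\Phi(n,a-1,b)-\Psi(n,a-1,b).
\]
The coefficient of $s_b$ is similar. Thus
\begin{equation}\label{death}
\begin{aligned}
\Phi_i\mathcal Du={}&\mathcal D\Phi+s_a[\Phi(n,a-1,b)-\Phi(n,a,b)]
+s_b[\Phi(n,a,b-1)-\Phi(n,a,b)]\\
&-\sigma(n)\Phi(n,a,b)-s_a\Psi(n,a-1,b)-s_b\Psi(n,a,b-1).
\end{aligned}
\end{equation}

The birth $a\to a+1$ has rate $\beta(n+a+1)$ in the states defining $v_1$ and $v_3$. In the
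states defining $v_0$ and $v_2$ its rate is larger by $\tau(n+a)$, and this excess
contributes
\[
\tau(n+a)\bigl[(v_1-v_0)-(u(n,a+1,b+1)-v_2)\bigr]=-\tau(n+a)\Psi(n,a,b).
\]
Treating $b\to b+1$ in the same way,
\begin{equation}\label{birth}
\begin{aligned}
\Phi_i\mathcal Bu={}&\beta(n+a+1)[\Phi(n,a+1,b)-\Phi(n,a,b)]\\
&+\beta(n+b+1)[\Phi(n,a,b+1)-\Phi(n,a,b)]\\
&-[\tau(n+a)+\tau(n+b)]\Psi(n,a,b).
\end{aligned}
\end{equation}

Now take $u=u_t$. By Step 1 and \eqref{hyp}, every term containing $\Psi$ in \eqref{death}
and \eqref{birth} is nonpositive. Apart from $-\sigma(n)\Phi$, the remaining terms of
\eqref{jump}--\eqref{birth} and the reactions at other sites form a Markov generator $Q'$
on pairs $(z,i)$, applied to $\Phi_iu_t(z)$. So $h_t(z,i)=-\Phi_iu_t(z)$ satisfies
\[
\partial_th_t\geq Q'h_t-\sigma_i(\zeta(i))\,h_t ,
\]
and Lemma \ref{max} gives $h_t\geq0$.

\medskip\noindent\emph{Step 3: comparison with a single copy.}
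In the state $(\eta,0,0)$, the generator $\cL$ differs from $L$ only in its births. More
precisely,
\[
\cL u(\eta,0,0)=L[u(\,\cdot\,,0,0)](\eta)-\sum_i\beta_i(\eta(i))\,\Phi_iu(\eta,0,0).
\]
By Step 2, the function $h_t(\eta)=u_t(\eta,0,0)-\E^\eta U(\eta_t,0,0)$ satisfies
$\partial_th_t\geq Lh_t$, and $h_0=0$. Hence $h_t\geq0$. Since $u_t\in\cU$ and $\eta_0$ is
repulsive,
\[
\E\,U(\eta_t,0,0)\leq\E\,u_t(\eta_0,0,0)\leq\E\,u_t(0,\eta_0,\eta_0')
=\E\,U(0,\eta_t,\eta_t').\qedhere
\]
\end{proof}

\subsection{The polynomial model}

\begin{proof}[Proof of Theorem \ref{iff}]
Each $(k)_j$ is convex on $\N$, so the ``if'' direction is a case of Theorem \ref{main}.

For the converse, suppose that $b_j>0$ for some $j\geq1$. Take $S=\{1,2\}$ and
$q(1,2)=q(2,1)=1$, and start from independent Poisson variables with mean $\theta$. Let
$f_t(x_1,x_2)$ be the generating function at time $t$, and write $|\eta|=\eta(1)+\eta(2)$.
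Since $\delta$ has higher degree than $\beta$, we have $Lx^{|\eta|}\leq C(x)x^{|\eta|}$ for
each $x>1$. All exponential moments are therefore bounded on compact time intervals. It
follows that $f_t$ is smooth in $t$ and satisfies $\partial_tf_t=(M+R_1+R_2)f_t$, where
\[
M=(x_2-x_1)(\partial_1-\partial_2),\qquad
R_i=(x_i-1)\Bigl[\sum_jb_jx_i^j\partial_i^j-\sum_jd_jx_i^{j-1}\partial_i^j\Bigr].
\]
For $f_0=e^{\theta(x_1+x_2-2)}$ we have $Mf_0=0$ and $R_if_0=\varphi(x_i)f_0$, with
\[
\varphi(x)=(x-1)\Bigl[\sum_jb_j\theta^jx^j-\sum_jd_j\theta^jx^{j-1}\Bigr].
\]

Let $\tilde f_t$ be the generating function for the system without jumps. It is a function
of $x_1$ times a function of $x_2$. At $t=0$ the functions $f_t$ and $\tilde f_t$ agree to
first order, and their second derivatives differ by $M(R_1+R_2)f_0$. So for $x_1,x_2>0$,
\[
\log f_t=\log\tilde f_t+\frac{t^2}2(x_2-x_1)\bigl(\varphi'(x_1)-\varphi'(x_2)\bigr)+O(t^3).
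\]
Consequently
\[
\log\frac{f_t(x,x)}{f_t(x,1)f_t(1,x)}=t^2(x-1)\bigl(\varphi'(x)-\varphi'(1)\bigr)+O(t^3).
\]
Choose $x=1/\theta$. As $\theta\to0$,
\[
\varphi'(1/\theta)-\varphi'(1)\longrightarrow\sum_{j\geq1}(j+1)b_j>0 .
\]
For small $\theta$, and then small $t>0$, the increasing functions $x^{\eta_t(1)}$ and
$x^{\eta_t(2)}$ thus have positive covariance. So do suitable truncations of them, and
$\eta_t$ is not NA.
\end{proof}

\begin{rem}
Two questions remain open. We do not know whether Theorem \ref{main} holds for every
t-stable initial distribution. Nor do we know whether convexity of $\delta_i$ can be
weakened to monotonicity of $\delta_i(k)/k$.
\end{rem}

\section{Decay of the Density}

This section proves Theorem \ref{decay}, for any translation invariant repulsive initial law
with density $\rho(0)\in(0,\infty)$. The plan is that of van den Berg and Kesten
\cite{BK00,BK02} for pairwise reactions; see \cite{LTZ} for dimension two. One traces the
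reacting particles back over a time that is long enough for the configuration to average
out, but too short for the density to change. Proposition \ref{moments} supplies all the
correlation estimates that this requires.

Let $\rho_k(t;\mathbf x)$ be the factorial moments of $\eta_t$, and put
\[
c(t)=\rho_m(t;0,\dotsc,0),\qquad \lambda=m!\,d_m .
\]
The law of $\eta_t$ is translation invariant, and $\rho(t)\leq\rho(0)$ by comparison with
independent walks. By Theorem \ref{preserve} and Proposition \ref{moments}, the inequality
\eqref{submult} holds at all times. In particular $\rho_k(t;\mathbf x)\leq\rho(t)^k$. Below,
$C$ denotes a constant that may depend on the rates, on $D$ and on $\rho(0)$. We use the
standard bound $\sup_yp_u(0,y)\leq C(1+u)^{-D/2}$.

The death rate can be realized as follows: each set of $n$ particles at one site reacts at
rate $n!\,d_n$, and then loses a uniformly chosen member. A reacting set that contains $j$
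particles of a given $k$-tuple destroys the tuple with probability $j/n$. Hence
\begin{equation}\label{hier}
\partial_t\rho_k(t;\mathbf x)=\Delta\rho_k(t;\mathbf x)
-\sum_{n,J}\frac{d_n|J|\,(n-1)!}{(n-|J|)!}\,1_J(\mathbf x)\,
\rho_{k+n-|J|}(t;\mathbf x,x_J,\dotsc,x_J).
\end{equation}
Here $\Delta$ generates $k$ independent walks, and $J$ runs over the nonempty subsets of
$\{1,\dotsc,k\}$ with $|J|\leq n$. The symbol $1_J(\mathbf x)$ is the indicator that all
$x_i$ with $i\in J$ are equal, and $x_J$ is their common value. To justify \eqref{hier},
note that it holds inside a finite set $\Lambda$ for the process $\eta^\Lambda_t$. The
moments increase with $\Lambda$ and are bounded by $\rho(0)^k$, so we may pass to the limit
in the integrated equation.

Taking $k=1$ and using \eqref{submult}, we get
\begin{equation}\label{ode}
d_m\,c(t)\leq-\rho'(t)\leq d_m\,c(t)\bigl(1+C\rho(t)\bigr).
\end{equation}
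Since $c\leq\rho^m$, the density stays positive.

Now take $k=m$, and write $[m]=\{1,\dotsc,m\}$. The term with $n=m$ and $J=[m]$ equals
$\lambda1_{[m]}\rho_m$. Call the sum of the other terms $R(t;\mathbf x)$. In each of them
at least $m$ of the arguments equal $x_J$. Applying \eqref{submult} to these $m$ arguments
and to each of the remaining ones gives
\begin{equation}\label{Rbound}
0\leq R(t;\mathbf x)\leq C\,c(t)\sum_{\emptyset\neq J\subset[m]}1_J(\mathbf x)\,
\rho(t)^{\max(m-|J|,\,1)} .
\end{equation}

Let $X_u=(X_u^1,\dotsc,X_u^m)$ consist of independent walks, all started at $0$ unless
another starting point is indicated. Define
\[
W_u=\exp\Bigl(-\lambda\int_0^u1_{[m]}(X_v)\,dv\Bigr),\qquad \gamma(u)=\E W_u .
\]
All the functions involved are bounded, so the Feynman--Kac formula gives, for $s,T\geq0$,
\begin{equation}\label{FK}
c(s+T)=\E[W_T\,\rho_m(s;X_T)]-\int_0^T\E[W_u\,R(s+T-u;X_u)]\,du .
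\end{equation}
In particular,
\begin{equation}\label{upper}
c(s+T)\leq\gamma(T)\rho(s)^m .
\end{equation}
We need two lemmas to obtain the matching lower bound.

\begin{lem}\label{gamma}
We have $\gamma(t)\sim1/(1+\lambda G(t))$. If $(m-1)D\geq3$, then $G(\infty)<\infty$. If
$(m-1)D=2$, then $G(t)\sim A\log t$ for a constant $A>0$.
\end{lem}

\begin{proof}
Let $g(u)=\sum_xp_u(0,x)^m$, the probability that the $m$ walks coincide at time $u$. By
the local central limit theorem, $g(u)\sim Au^{-(m-1)D/2}$ for some $A>0$. This gives the
statements about $G$. Taking expectations in
\[
1-W_t=\lambda\int_0^t1_{[m]}(X_u)\,\frac{W_t}{W_u}\,du
\]
yields
\[
\gamma(t)=1-\lambda\int_0^tg(u)\gamma(t-u)\,du .
\]
If $G(\infty)<\infty$, we finish by letting $t\to\infty$. In the other case the Laplace
transforms satisfy
\[
\hat\gamma(z)=\frac1{z(1+\lambda\hat g(z))}\sim\frac1{\lambda Az\log(1/z)}
\qquad\text{as }z\downarrow0 .
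\]
Since $\gamma$ is monotone, Karamata's Tauberian theorem and the monotone density theorem
\cite[\S1.7]{BGT} give $\gamma(t)\sim1/(\lambda A\log t)$.
\end{proof}

\begin{lem}\label{smooth}
For each $\varepsilon>0$ there is a number $H$ such that, whenever
$\rho(s)u^{D/2}\geq H$,
\[
\E^{\mathbf x}\rho_m(s;X_u)\geq(1-\varepsilon)\rho(s)^m\qquad\text{for all }\mathbf x .
\]
\end{lem}

\begin{proof}
Write $r=\rho(s)$ and $\omega=\sup_yp_u(0,y)$, so that $\omega/r\leq C/H$. Let
\[
Y_i=\sum_yp_u(x_i,y)\,\eta_s(y).
\]
Then $\E Y_i=r$, and $\rho_2\leq r^2$ gives $\E Y_i^2\leq r^2+r\omega$. By Chebyshev's
inequality, each $Y_i/r$ tends to $1$ in probability as $H\to\infty$, uniformly in
$\mathbf x$. Since the $Y_i$ are nonnegative, $\E\prod_iY_i\geq(1-o(1))r^m$.

On the other hand, expand $\prod_iY_i$ as a sum over $m$-tuples of particles. The tuples of
distinct particles contribute $\E^{\mathbf x}\rho_m(s;X_u)$ to the expectation. Those with
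exactly $l<m$ distinct particles contribute at most $Cr^l\omega^{m-l}$, which is $o(r^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We first show that $\rho(t)\to0$. By \eqref{ode}, $\rho$ is nonincreasing and $c$ is
integrable. Suppose that $\rho(t)\downarrow r>0$. By Lemma \ref{smooth} there is a fixed $T$
with $\E\rho_m(s;X_T)\geq r^m/2$ for all $s$. Then \eqref{Rbound} and \eqref{FK} give
\[
c(s+T)\geq\tfrac12e^{-\lambda T}r^m-C\int_s^{s+T}c(v)\,dv .
\]
The integral tends to zero as $s\to\infty$, so $\liminf c>0$. This contradicts the
integrability of $c$.

For large $s$, set
\[
r=\rho(s),\qquad \ell=\sqrt{\log(1/r)},\qquad T=\ell\,r^{-2/D}.
\]
All limits below are taken as $s\to\infty$. By Lemma \ref{gamma}, either $\gamma(T)$ tends
to a positive constant and $m-1>2/D$, or $\gamma(T)$ is of order $\ell^{-2}$ and $m-1=2/D$.
In both cases $\gamma(T/2)\sim\gamma(T)$ and
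\begin{equation}\label{small}
\gamma(T)\,T\,r^{m-1}=\gamma(T)\,\ell\,r^{m-1-2/D}\longrightarrow0 .
\end{equation}
We claim that
\begin{equation}\label{claim}
c(s+T)\sim\gamma(T)\,r^m .
\end{equation}
The upper bound is \eqref{upper}.

Consider the first term of \eqref{FK}. The function $h=r^m-\rho_m(s;\cdot\,)$ is
nonnegative, and $W_T\leq W_{T/2}$. Also $r(T/2)^{D/2}\to\infty$. The Markov property at
time $T/2$ and Lemma \ref{smooth} therefore give
\[
\E[W_T\,h(X_T)]\leq\gamma(T/2)\sup_{\mathbf x}\E^{\mathbf x}h(X_{T/2})
=o\bigl(\gamma(T)r^m\bigr).
\]
So the first term of \eqref{FK} is asymptotic to $\gamma(T)r^m$.

For the second term, the Markov property at time $u/2$ gives
\[
\E[W_u1_J(X_u)]\leq C\gamma(u/2)(1+u)^{-(|J|-1)D/2}.
\]
For $0\leq u\leq T$ we have $\rho(s+T-u)\leq r$, and $c(s+T-u)\leq\gamma(T-u)r^m$ by
\eqref{upper}. By \eqref{Rbound}, the second term is thus at most $Cr^m\sum_{j=1}^mI_j$,
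where
\[
I_j=r^{\max(m-j,\,1)}\int_0^T\gamma(u/2)\,\gamma(T-u)\,(1+u)^{-(j-1)D/2}\,du .
\]
We check that each $I_j$ is $o(\gamma(T))$. If $(j-1)D\geq2$, then $I_j\leq Cr\log T$,
which suffices. Otherwise $(j-1)D/2$ equals $0$ or $1/2$. As $\gamma(u)$ is of order $1$ or
of order $1/\log(2+u)$, the integral is then at most $C\gamma(T)^2T^{1-(j-1)D/2}$. For $j=1$
we conclude by \eqref{small}. The only case left is $j=2$ and $D=1$, where $m\geq3$ and
\[
I_2/\gamma(T)\leq C\gamma(T)\,T^{1/2}r^{m-2}=C\gamma(T)\,\ell^{1/2}r^{m-3}\longrightarrow0 .
\]
This proves \eqref{claim}.

The density changes little between times $s$ and $s+T$. Indeed, by \eqref{ode},
\eqref{upper} and \eqref{small},
\[
0\leq r-\rho(s+T)\leq Cr^m\int_0^T\gamma(u)\,du\leq Cr^mT\gamma(T)=o(r).
\]
The time $s+T$ depends continuously on $s$ and increases to infinity. So every large $t$
has the form $s+T$, with $s\to\infty$ as $t\to\infty$. Writing $w(t)=\rho(t)^{1-m}$, we
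obtain from \eqref{ode} and \eqref{claim} that
\[
w'(t)\sim(m-1)\,d_m\,\gamma(T).
\]

If $(m-1)D\geq3$, the right side converges to $(m-1)d_m/(1+\lambda G(\infty))$, and
integration gives the theorem. If $(m-1)D=2$, then
$\log T\sim(m-1)\log(1/r)\sim\log w(t)$, so that
\[
w'(t)\log w(t)\longrightarrow\frac{(m-1)d_m}{\lambda A}.
\]
Integration gives $w(t)\log w(t)\sim(m-1)d_m\,t/(\lambda A)$. Therefore
\[
w(t)\sim\frac{(m-1)\,d_m\,t}{\lambda A\log t}\sim\frac{(m-1)\,d_m\,t}{1+\lambda G(t)},
\]
as required.
\end{proof}

\end{document}
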